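# Opening a Gap: Rounding Almost Commuting Families of Matrices with Polynomial Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any number of families of Hermitian $d\times d$ matrices, where members of different families commute up to error $\epsilon$. We prove that the families lie within $O(d^7\sqrt\epsilon)$ of exactly commuting algebras. The exponent of $\epsilon$ is optimal, and some power of $d$ is necessary. This gives robust forms of Tsirelson's theorem and of the Bravyi–Vyalyi theorem on commuting Hamiltonians, in every dimension. The main step gives an arbitrary tuple of matrices a spectral gap, by a small perturbation that increases none of its commutators.

## 1 Introduction

In finite dimension, commutation forces a tensor product structure. If several families of Hermitian matrices commute with one another, then $\mathbb C^d$ is a direct sum of tensor products in which each family acts on its own factor. This is why commuting measurements produce only tensor product correlations, which is Tsirelson's theorem (see Scholz and Werner, 2008). It is also why the ground energy problem for commuting 2-local Hamiltonians is in NP (Bravyi and Vyalyi, 2005).

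We study the stability of this structure. Suppose that $\|AB-BA\|\le\epsilon$ whenever $A$ and $B$ belong to different families, with no assumption inside a family. How far must the matrices move for the families to commute exactly? The answer must depend on $d$ (Voiculescu, 1983). The natural hope is a bound of the form $d^{O(1)}\epsilon^{\Omega(1)}$. To our knowledge none was known, even for two families.

We prove such a bound, with the best possible exponent of $\epsilon$ and with no dependence on the number or size of the families. We first describe what was known.

### 1.1 Related work

Two almost commuting Hermitian contractions are close to a commuting pair (Lin, 1997), at distance $O(\sqrt\epsilon)$ (Kachkovskiy and Safarov, 2016). Dimension-free bounds fail for two unitaries (Voiculescu, 1983; Exel and Loring, 1989) and for three Hermitian matrices (Davidson, 1985). For two families they fail even in the normalized Hilbert–Schmidt norm (Ioana, 2021). Pearcy and Shields (1979) obtained $O(\sqrt{d\epsilon})$ for a pair in which one matrix is Hermitian, by clustering its eigenvalues.

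Almost commuting measurements were studied by Ozawa (2013) and by Coudron and Vidick (2015). Xu, Renou and Klep (2025) proved quantitative Tsirelson theorems with error linear in $\epsilon$ under additional hypotheses. They need either control on how a family generates its algebra, or small commutators with most unitaries of that algebra. Chao et al. (2017) treated families that are exact qubits, separating them one at a time. Wang and Zhi (2026), following Alekseev, Liu and Thom, recover an algebra from an approximate commutant using a spectral estimate supplied by algebraic relations. An arbitrary family has no such structure.

For 2-local Hamiltonians, Arad (2011) showed that the Bravyi–Vyalyi argument survives sufficiently small commutators. Faisal, Natarajan and Poremba (2026) gave an explicit rounding algorithm for qubits, with error $O(\epsilon^{1/6})$ per term.

Salzmann, Bergh and Datta (2024) studied the related problem of turning approximate fixed points of a channel into exact ones. For a unital channel and one state they achieve error $O(d^{5/3}\epsilon^{1/6})$. For general channels and two states, they rule out polynomial bounds.

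### 1.2 Our technique and results

Our starting point is an idea of Vempala and Xiao (2015) from tensor decomposition. The smallest gap in a spectrum may be tiny, but one need not resolve it. One can cut at the largest gap and recurse, and the error of a cut enters later stages only quadratically. We use both parts of this idea, though none of their theorems. Cutting at large gaps drives the perturbation of a single family, and a quadratic error recurrence lets us treat many families.

We write $\|\cdot\|$ for the operator norm, $\operatorname{dist}$ for distance in that norm, and $\|\cdot\|_2$ for the Frobenius norm. An *algebra* is a $*$-subalgebra of $\mathbb M_d=\mathbb C^{d\times d}$ containing the identity.

**Theorem 1.** *Let $\epsilon>0$, and let $\mathcal A_1,\dots,\mathcal A_k$ be nonempty compact sets of Hermitian matrices in $\mathbb M_d$. Suppose that $\|[A,B]\|\le\epsilon$ whenever $A\in\mathcal A_i$, $B\in\mathcal A_j$ and $i\ne j$. Then there are pairwise commuting algebras $\mathcal M_1,\dots,\mathcal M_k$, inside the algebra generated by all the families, such that*
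$$\operatorname{dist}(A,\mathcal M_i)\le 65\,d^7\sqrt\epsilon\qquad\text{for all }i\text{ and all }A\in\mathcal A_i .$$
*For $k=2$ the bound improves to $4d^{13/4}\sqrt\epsilon$.*

The form of this bound cannot be improved. The following is Voiculescu's example, rescaled; a proof is in the appendix.

**Proposition 2.** *For $d\ge3$ and $0<\epsilon\le1/d$, there are two families of two Hermitian contractions each that satisfy the hypothesis of Theorem 1, but are not within $\sqrt{d\epsilon}/51$ of commuting algebras.*

The main tool concerns a single tuple $B=(B_1,\dots,B_m)$. Write $[X,B]=([X,B_j])_j$ and $\|B\|_2^2=\sum_j\|B_j\|_2^2$. Let $E_{\mathcal N}$ denote the orthogonal projection onto an algebra $\mathcal N$.

**Theorem 3.** *For every tuple $B$ of Hermitian matrices in $\mathbb M_d$ and every $g>0$, there is a Hermitian tuple $\tilde B$, with commutant $\mathcal N$, such that:*

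1. *$\big\|\sum_jc_j(B_j-\tilde B_j)\big\|\le16d^5g$ for every unit vector $c\in\mathbb R^m$;*
2. *$g\,\|X-E_{\mathcal N}X\|_2\le\|[X,\tilde B]\|_2\le\|[X,B]\|_2$ for every $X\in\mathbb M_d$.*

We give three applications. The first is a robust Tsirelson theorem.

**Corollary 4.** *Suppose $k$ parties have POVMs $\{A^i_{a|x}\}_a$ on $\mathbb C^d$, and operators of different parties commute up to $\epsilon$. For every state $\rho$ there is a tensor product strategy, of local dimension at most $d$, whose outcome probabilities $p$ satisfy*
$$\big|p(a_1,\dots,a_k|x_1,\dots,x_k)-\operatorname{tr}\big(\rho A^1_{a_1|x_1}\cdots A^k_{a_k|x_k}\big)\big|\le130\,k\,d^7\sqrt\epsilon .$$

The second extends Hamiltonian rounding to every local dimension. It also improves the exponent $1/6$ for qubits to the optimal $1/2$.

**Corollary 5.** *Let $H=\sum_{i=1}^mh_i$ act on sites of dimension $d$, with Hermitian terms satisfying $\|[h_i,h_j]\|\le\epsilon$. Suppose any two of the supports $S_i$ share at most one site. Then there are commuting Hermitian terms $\hat h_i$, supported on $S_i$, with*
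$$\|h_i-\hat h_i\|\le260\,|S_i|\,d^8\sqrt\epsilon .$$
*For fixed $d$ and bounded $|S_i|$ they can be found in polynomial time. If all $|S_i|\le2$, then for any $d$ the ground energy problem with promise gap $1040\,m\,d^8\sqrt\epsilon+1/\mathrm{poly}$ is in NP.*

The third shows that for unital channels, one perturbation repairs all approximate fixed points at once.

**Corollary 6.** *Let $\Phi$ be a unital channel on $\mathbb M_d$, let $\epsilon>0$, and put $\delta=23d^{13/4}\epsilon^{1/4}$. There is a unital channel $\tilde\Phi$ with $\|\Phi-\tilde\Phi\|_\diamond\le\delta$ such that every state with $\|\Phi(\rho)-\rho\|_1\le\epsilon$ is within $\delta$, in trace norm, of a fixed state of $\tilde\Phi$.*

## 2 Outline of approach

Suppose first that one family is a single Hermitian matrix $X$. A matrix that almost commutes with $X$ need not respect its individual eigenspaces, since the minimum gap may be tiny. It does almost respect a cut at a large gap. This suggests the following procedure.

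> **Recursive-Split**($x_1\le\dots\le x_n$, threshold $\theta$)
>
> 1. (Largest gap) If $n=1$, stop. Otherwise find the largest gap $x_{i+1}-x_i$. If it is less than $\theta$, stop.
> 2. (Cut) Record this gap as a cut.
> 3. (Recurse) Run the procedure on $x_1,\dots,x_i$ and on $x_{i+1},\dots,x_n$.

A noncommuting tuple $B$ has no joint spectrum to split. The role of the eigenvalue gaps is taken by the singular values of the commutator map
$$T_B:\mathbb M_d\to\mathbb M_d^{\,m},\qquad T_BX=[X,B],$$
which Maehara and Murota (2011) used for numerical block diagonalization. Its kernel is the commutant of $B$. If its smallest nonzero singular value is at least $g$, then a matrix with commutator $\eta$ lies within $\eta/g$ of the commutant.

We would like to perturb $B$ until this holds. The difficulty is that the perturbation will be larger than $g$. In general it would raise the commutators with the other families above $g$, and the gap would be useless. We therefore need a perturbation that increases no commutator.

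### 2.1 The nuclear norm flow

Give matrices and tuples the inner product $\langle X,Y\rangle=\sum_j\operatorname{tr}X_j^*Y_j$. On the real space of Hermitian tuples, define
$$f(B)=\text{the sum of the singular values of }T_B .$$
This is the nuclear norm of $T_B$, the usual convex surrogate for rank (Fazel, 2002). For diagonal tuples it is the sum of pairwise distances used in convex clustering (Hocking et al., 2011).

Since $f$ is a seminorm, a tuple $G$ belongs to the subdifferential $\partial f(B)$ exactly when
$$\langle G,C\rangle\le f(C)\ \text{ for all Hermitian tuples }C,\qquad\langle G,B\rangle=f(B).\tag{1}$$
We move $B$ along the gradient flow of $f$, which exists by the following standard result.

**Fact 7** (Brézis, 1973). *Let $f$ be a real-valued convex function on a finite-dimensional Euclidean space. From every starting point there is a Lipschitz curve $B(t)$, $t\ge0$, with $-B'(t)\in\partial f(B(t))$ for almost every $t$.*

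Along this flow no commutator grows. We will use Recursive-Split to show that the smallest nonzero singular value falls at a rate depending only on $d$. A small singular value therefore reaches zero quickly, and the commutant grows. This can happen only $O(d)$ times, so a gap soon appears.

## 3 Recursive rounding

We recall the standard structure of algebras. Write $\mathcal M'$ for the commutant of $\mathcal M$, so that $\mathcal M''=\mathcal M$. In a suitable basis, $\mathcal M=\bigoplus_j\mathbb M_{n_j}\otimes I$.

The projection $E_{\mathcal M}$ is the average of $X\mapsto uXu^*$ over the unitaries $u\in\mathcal M'$. It is therefore unital, completely positive and trace preserving. It commutes with left and right multiplication by $\mathcal M$, and
$$\|X-E_{\mathcal M}X\|\le2\operatorname{dist}(X,\mathcal M).\tag{2}$$
For pairwise commuting algebras $\mathcal M_1,\dots,\mathcal M_k$ there is a decomposition
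$$\mathbb C^d=\bigoplus_\alpha\mathcal H_{\alpha,1}\otimes\dots\otimes\mathcal H_{\alpha,k}\tag{3}$$
such that $\mathcal M_i$ preserves each summand and acts only on its $i$th factor (see Bravyi and Vyalyi, 2005).

The construction uses the following consequence of Theorem 3, proved in Section 4.2.

**Lemma 8.** *Let $\mathcal A$ be a nonempty compact set of Hermitian matrices and let $g>0$. There is an algebra $\mathcal M$, inside the algebra generated by $\mathcal A$, such that*
$$\operatorname{dist}(A,\mathcal M)\le16d^6g\quad(A\in\mathcal A),\qquad \|X-E_{\mathcal M'}X\|_2\le\frac1g\max_{A\in\mathcal A}\|[X,A]\|_2\quad(X\in\mathbb M_d).$$

> **Recursive-Round**($\mathcal A_1,\dots,\mathcal A_k$, gap $g$)
>
> 1. (Open a gap) Apply Lemma 8 to $\mathcal A_1$ to obtain $\mathcal M_1$. If $k=1$, return it.
> 2. (Project) Replace $\mathcal A_j$ by $E_{\mathcal M_1'}(\mathcal A_j)$ for every $j\ge2$.
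> 3. (Recurse) Run the procedure on $\mathcal A_2,\dots,\mathcal A_k$, with the same $g$, to obtain $\mathcal M_2,\dots,\mathcal M_k$.
> 4. Return $\mathcal M_1,\dots,\mathcal M_k$.

## 4 Analysis

We establish three statements in turn, and then derive the applications.

1. Cutting at large gaps gives a lower bound on a double commutator.
2. This double commutator bounds the speed of the smallest nonzero singular value along the flow, which proves Theorem 3.
3. Each projection in Recursive-Round increases the remaining commutators only by a second-order term, which proves Theorem 1.

We will twice use Claim 12 from the appendix: a strictly increasing chain of algebras in $\mathbb M_d$ has at most $2d-1$ members.

### 4.1 Large gaps and double commutators

**Lemma 9.** *Let $B$ be a Hermitian tuple with commutant $\mathcal N\ne\mathbb M_d$, and let $\sigma$ be the smallest nonzero singular value of $T_B$. If $X$ is Hermitian, $X\perp\mathcal N$ and $\|X\|_2=1$, then*
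$$\|[X,[X,B]]\|_2\ge\frac{\sigma}{2d^{3/2}} .$$

*Proof.* Work in an eigenbasis of $X$, with eigenvalues $x_1\le\dots\le x_d$. Run Recursive-Split with $\theta=d^{-3/2}$. Its cuts are exactly the gaps of size at least $\theta$. Keep these gaps and collapse all the others: let $Y=\operatorname{diag}(y_a)$, where
$$y_{a+1}-y_a=\begin{cases}x_{a+1}-x_a&\text{at a cut,}\\0&\text{otherwise.}\end{cases}$$
The numbers $x_a-y_a$ lie in an interval of length at most $d\theta$. Choose $y_1$ to center this interval at zero. Then $\|X-Y\|_2\le\sqrt d\cdot d\theta/2=1/2$.

So $Y$ has Frobenius distance at least $1/2$ from $\mathcal N=\ker T_B$, and hence
$$\|[Y,B]\|_2\ge\sigma/2 .$$

We always have $|y_a-y_b|\le|x_a-x_b|$. Moreover $y_a=y_b$ unless $|x_a-x_b|\ge\theta$. Therefore $\theta|y_a-y_b|\le(x_a-x_b)^2$ for all $a,b$, and
$$\|[X,[X,B]]\|_2^2=\sum_{j,a,b}(x_a-x_b)^4|(B_j)_{ab}|^2\ge\theta^2\|[Y,B]\|_2^2\ge\frac{\theta^2\sigma^2}4.\qquad\blacksquare$$

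The minimum gap of $X$ plays no part in this bound.

### 4.2 Opening the gap

**Lemma 10.** *Let $G\in\partial f(B)$ and let $X$ be Hermitian.*

*(a) $\|\sum_jc_jG_j\|\le2d$ for every unit vector $c\in\mathbb R^m$.*

*(b) $\langle[X,G],[X,B]\rangle\ge0$.*

*(c) If $X$ is a unit right singular vector of $T_B$ with singular value $\sigma>0$, then*
$$\langle[X,G],[X,B]\rangle\ge\|[X,[X,B]]\|_2^2/\sigma .$$

*Proof.* For a unit vector $v$, the map $Y\mapsto[Y,vv^*]$ has $2(d-1)$ nonzero singular values, all equal to $1$. So $f(C)=2(d-1)$ for $C=\pm(c_jvv^*)_j$. Now (1) gives $|v^*(\sum_jc_jG_j)v|\le2d$, which proves (a).

By (1), the real linear functional $T_C\mapsto\langle G,C\rangle$ is well defined and bounded by the nuclear norm. Extend it by the Hahn–Banach theorem. Since the operator norm is dual to the nuclear norm, there is a linear map $W:\mathbb M_d\to\mathbb M_d^{\,m}$, contractive for $\|\cdot\|_2$, with
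$$\langle G,C\rangle=\operatorname{Re}\operatorname{Tr}(W^*T_C)\quad\text{for all Hermitian tuples }C.$$
Here $\operatorname{Tr}$ is the trace of a linear map on $\mathbb M_d$.

Take a singular value decomposition $T_BV_a=\sigma_aU_a$, where the $V_a$ form an orthonormal basis of $\mathbb M_d$. The equality in (1) reads
$$\sum_a\sigma_a\operatorname{Re}\langle WV_a,U_a\rangle=\sum_a\sigma_a .$$
As $W$ is a contraction, this forces $WV_a=U_a$ whenever $\sigma_a>0$.

Let $R_s$ be conjugation by $e^{isX}$. It acts unitarily on matrices and on tuples, and $T_{R_sB}R_s=R_sT_B$. Computing the trace in the basis $R_sV_a$ gives
$$\varphi(s):=\langle G,R_sB\rangle=\sum_{a:\,\sigma_a>0}\sigma_a\varphi_a(s),\qquad\varphi_a(s)=\operatorname{Re}\langle WR_sV_a,R_sU_a\rangle .$$
Each $\varphi_a$ is smooth and satisfies $\varphi_a(s)\le1=\varphi_a(0)$, so $\varphi_a''(0)\le0$. On the other hand,
$$-\varphi''(0)=\langle G,[X,[X,B]]\rangle=\langle[X,G],[X,B]\rangle .$$
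This proves (b).

For (c), choose the decomposition with $V_1=X$, so that $U_1=[X,B]/\sigma$. Since $R_sX=X$, we have $\varphi_1(s)=\operatorname{Re}\langle U_1,R_sU_1\rangle$. Keeping only this term,
$$-\varphi''(0)\ge-\sigma\varphi_1''(0)=\sigma\|[X,U_1]\|_2^2=\|[X,[X,B]]\|_2^2/\sigma.\qquad\blacksquare$$

*Proof of Theorem 3.* Let $B(t)$ be the curve of Fact 7 with $B(0)=B$, and write $G(t)=-B'(t)$.

**Commutators do not grow.** For Hermitian $X$ and almost every $t$, Lemma 10(b) gives
$$\frac{d}{dt}\|[X,B(t)]\|_2^2=-2\langle[X,G(t)],[X,B(t)]\rangle\le0 .\tag{4}$$
For $X=X_1+iX_2$ with $X_1,X_2$ Hermitian, we have $\|[X,B]\|_2^2=\|[X_1,B]\|_2^2+\|[X_2,B]\|_2^2$. So $\|[X,B(t)]\|_2$ is nonincreasing for every $X$.

In particular, the commutant $\mathcal N(t)$ of $B(t)$ can only grow. By Claim 12, the times at which $\mathcal N(t)\ne\mathbb M_d$ split into at most $2d-2$ intervals, on each of which $\mathcal N(t)$ is constant.

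**Small singular values do not last.** Fix one such interval $J$, with commutant $\mathcal N$. For $t\in J$, let $\sigma(t)>0$ be the smallest nonzero singular value of $T_{B(t)}$. Its index among the singular values is constant on $J$, so $\sigma$ is Lipschitz there.

Take an interior time $t$ at which $\sigma$ and $B$ are differentiable and $G(t)\in\partial f(B(t))$. The map $T_B^*T_B=\sum_j[B_j,[B_j,\,\cdot\,]]$ commutes with taking adjoints. Hence $\sigma(t)$ has a Hermitian unit right singular vector $X$, and $X\perp\mathcal N$.

For small $h$ we have $\sigma(t+h)\le\|[X,B(t+h)]\|_2$, with equality at $h=0$. By (4), Lemma 10(c) and Lemma 9,
$$\sigma'(t)\le-\frac{\langle[X,G(t)],[X,B(t)]\rangle}{\sigma(t)}\le-\frac{\|[X,[X,B(t)]]\|_2^2}{\sigma(t)^2}\le-\frac1{4d^3}.$$
This holds almost everywhere on $J$. Since $\sigma$ stays positive on $J$, the set $\{t\in J:\sigma(t)<g\}$ has length at most $4d^3g$.

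**Stopping the flow.** Over all the intervals, these sets have total length at most $(2d-2)\cdot4d^3g<8d^4g$. So there is a time $t\le8d^4g$ at which $T_{B(t)}$ has no singular value in $(0,g)$. Put $\tilde B=B(t)$. Both inequalities of part 2 follow. Integrating Lemma 10(a) bounds the displacement in part 1 by $2dt\le16d^5g$. $\blacksquare$

To pass from tuples to arbitrary families we use a classical result on optimal design.

**Fact 11** (Kiefer and Wolfowitz, 1960). *If a compact set $K$ spans $\mathbb R^r$, there are finitely many points $z_j\in K$ and probabilities $\pi_j$ such that $\Sigma=\sum_j\pi_jz_jz_j^T$ is invertible and $z^T\Sigma^{-1}z\le r$ for all $z\in K$.*

Thus every $z\in K$ equals $\sum_jc_j\sqrt{\pi_j}\,z_j$, where $c_j=\sqrt{\pi_j}\,z_j^T\Sigma^{-1}z$ and $\sum_jc_j^2\le r$.

*Proof of Lemma 8.* The case $\mathcal A=\{0\}$ is trivial. Otherwise apply Fact 11 in the real span of $\mathcal A$, whose dimension is at most $d^2$. This gives points $A_j\in\mathcal A$ and weights $\pi_j$. Apply Theorem 3 to $B_j=\sqrt{\pi_j}A_j$, and let $\mathcal M$ be the algebra generated by $\tilde B$.

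Every $A\in\mathcal A$ is a combination $\sum_jc_jB_j$ with $\sum_jc_j^2\le d^2$. By part 1, it lies within $16d^6g$ of $\sum_jc_j\tilde B_j\in\mathcal M$. By part 2,
$$g^2\|X-E_{\mathcal M'}X\|_2^2\le\sum_j\pi_j\|[X,A_j]\|_2^2\le\max_{A\in\mathcal A}\|[X,A]\|_2^2 .$$
In particular $\mathcal A'\subseteq\mathcal M'$. So $\mathcal M\subseteq\mathcal A''$, which is the algebra generated by $\mathcal A$. $\blacksquare$

### 4.3 Error analysis of the recursion

Let $E$ be the projection onto any algebra. Since $E$ commutes with multiplication by that algebra, it annihilates cross terms such as $(EX)(Y-EY)$. Expanding $[X,Y]$ therefore gives
$$[EX,EY]=E[X,Y]-E\,[X-EX,\;Y-EY].\tag{5}$$
The new error is a product of two displacements.

*Proof of Theorem 1.* Let $\mathcal G$ be the algebra generated by all the families. Put $\eta=\sqrt d\,\epsilon$, which bounds the Frobenius norm of commutators between different families. Run Recursive-Round with $g=4\sqrt{d\eta}$. Step $i$ is the call that produces $\mathcal M_i$.

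**The algebras commute.** Let $\mathcal L_0=\mathcal G$ and $\mathcal L_i=\mathcal L_{i-1}\cap\mathcal M_i'$. We claim that after step $i$, all remaining families lie in $\mathcal L_i$.

Suppose this holds after step $i-1$. Then $\mathcal M_i\subseteq\mathcal L_{i-1}$ by Lemma 8. The projection $E_{\mathcal M_i'}$ averages over unitaries of $\mathcal M_i$, so it maps $\mathcal L_{i-1}$ into $\mathcal L_i$. This proves the claim. It also shows that $\mathcal M_i$ lies in $\mathcal G$ and commutes with $\mathcal M_1,\dots,\mathcal M_{i-1}$.

**The commutators stay small.** Call step $i$ *active* if $\mathcal L_i\ne\mathcal L_{i-1}$. By Claim 12, at most $2d-2$ steps are active. Any other step leaves the remaining families unchanged.

Let $\eta_i$ be the largest Frobenius norm of a commutator between two different families that remain after step $i$, or $0$ if fewer than two remain. Thus $\eta_0\le\eta$. By Lemma 8, step $i$ moves each remaining matrix by at most $\eta_{i-1}/g$ in Frobenius norm. By (5), an active step gives
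$$\eta_i\le\eta_{i-1}+2\left(\frac{\eta_{i-1}}g\right)^2 .$$
Claim 13 in the appendix shows that $\eta_i\le2\eta$ for all $i$.

**The total displacement.** Before step $i$, a matrix $A\in\mathcal A_i$ has moved by at most $2d\cdot2\eta/g=g/4$. It is then within $16d^6g$ of $\mathcal M_i$. Since $g=4d^{3/4}\sqrt\epsilon$,
$$\operatorname{dist}(A,\mathcal M_i)\le(1+64d^6)\,d^{3/4}\sqrt\epsilon\le65d^7\sqrt\epsilon .$$

For $k=2$ no recursion is needed. Apply Lemma 8 to $\mathcal A_1$ with $g=d^{-11/4}\sqrt\epsilon/4$, and take $\mathcal M_2=\mathcal G\cap\mathcal M_1'$. This algebra contains $E_{\mathcal M_1'}(\mathcal A_2)$. The two errors are at most $16d^6g$ and $\eta/g$, and both equal $4d^{13/4}\sqrt\epsilon$. $\blacksquare$

### 4.4 Applications

*Proof of Corollary 4.* Apply Theorem 1 with one family per party, and replace $A^i_{a|x}$ by $E_{\mathcal M_i}A^i_{a|x}$. These operators still form POVMs. By (2), each has moved by at most $130d^7\sqrt\epsilon$. A product of $k$ of these contractions therefore moves by at most $k$ times as much.

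Take the decomposition (3), and give party $i$ the space $\bigoplus_\alpha\mathcal H_{\alpha,i}$, which has dimension at most $d$. Embed $\mathbb C^d$ in the tensor product of these spaces as the part where all labels $\alpha$ agree. The embedding carries the new POVMs of party $i$ to POVMs on its own space, and we use the embedded state $\rho$. $\blacksquare$

*Proof of Corollary 5.* Fix a site $v$. For a term with $v\in S_i$ and a state $\omega$ on $S_i\setminus\{v\}$, define the slice
$$h_i(\omega)=\operatorname{tr}_{S_i\setminus\{v\}}\big[(\omega\otimes I)h_i\big]\in\mathbb M_d .$$
The slices of $h_i$ form a compact Hermitian family. If $i\ne j$ and both supports contain $v$, then they share no other site. So $[h_i(\omega),h_j(\omega')]$ is the slice of $[h_i,h_j]$ at $\omega\otimes\omega'$, and its norm is at most $\epsilon$. Theorem 1 gives pairwise commuting algebras $\mathcal M_{v,i}$. Let $E_{v,i}$ be the corresponding projections, acting on site $v$.

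Put $D=h_i-E_{v,i}h_i$ and $\delta=130d^7\sqrt\epsilon$. By (2), every slice of $D$ has norm at most $\delta$. For unit vectors $u,u'$ on the other sites, the real and imaginary parts of $u'u^*$ have trace norm at most $1$. Hence $\|(u^*\otimes I)D(u'\otimes I)\|\le2\delta$.

A unit vector has a Schmidt decomposition $\psi=\sum_{a\le d}s_a\,u_a\otimes w_a$, so $|\psi^*D\psi|\le2\delta(\sum_as_a)^2\le2d\delta$. Thus
$$\|h_i-E_{v,i}h_i\|\le260d^8\sqrt\epsilon .\tag{6}$$
Define $\hat h_i=\big(\bigotimes_{v\in S_i}E_{v,i}\big)h_i$. It lies in $\bigotimes_{v\in S_i}\mathcal M_{v,i}$, so the new terms commute. Each $E_{v,i}$ is completely contractive, and summing (6) over $v\in S_i$ gives the stated error.

**Finding the terms.** At each site, enlarge $\mathcal M_{v,i}$ to all block diagonal operators that act on the $i$th factors in (3). These algebras still commute, and (6) still holds. They are determined by the list of dimensions $\dim\mathcal H_{\alpha,i}$ and one $d\times d$ unitary.

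At most $d$ of these dimensions exceed $1$, so for fixed $d$ there are polynomially many lists. For each list, (6) is a system of $O(m)$ polynomial inequalities of bounded degree in the $2d^2$ real coordinates of the unitary. With rational data and a bounded number of variables, such a system can be solved in real algebraic numbers in polynomial time (Basu, Pollack and Roy, 1996).

**Membership in NP.** We follow Bravyi and Vyalyi. The operator $\hat H=\sum_i\hat h_i$ preserves each choice of one summand of (3) per site. Within such a choice, its terms act on disjoint tensor factors. So $\hat H$ has a ground state that is a product of one vector per term, followed by one isometry per site.

When all $|S_i|\le2$, the energy of this state under $H$ exceeds the ground energy by at most $2\|H-\hat H\|\le1040md^8\sqrt\epsilon$. The witness lists the vectors and isometries to polynomially many bits. The factors at a site have total dimension at most $d$, so the verifier can compute each two-site marginal in polynomial time. It can therefore compute the energy. Every such state has energy at least the ground energy, which gives soundness. $\blacksquare$

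**Remarks.** The exponent in Corollary 5 is optimal for qubits. With Pauli matrices $\mathsf X,\mathsf Z$, take $h_1=s\,\mathsf Z\otimes\mathsf X\otimes I$ and $h_2=s\,I\otimes\mathsf Z\otimes\mathsf Z$, so that $\epsilon=2s^2$. Commuting terms within distance $r$ force $2s^2\le4sr+2r^2$, that is, $r\ge(\sqrt2-1)s$.

For rounding 2-local Hamiltonians, the condition on supports can be dropped at the cost of a larger power of $d$. First put the slices of all terms on the same pair of sites into one family, and round as above. By (5), the rounded terms on one pair commute up to $O(d^{16}\epsilon)$. Apply Theorem 1 to them as singletons, in dimension $d^2$. The resulting algebras lie in the algebra these terms generate, so commutation with all other terms is kept.

*Proof of Corollary 6.* Take at most $d^2$ Kraus operators $K_j$ for $\Phi$. Apply Theorem 3 to the tuple $B$ of their real and imaginary parts, with $g=d^{-11/4}\epsilon^{1/4}/16$. Put $\mathcal M=\mathcal N'$ and $L_j=E_{\mathcal M}K_j$. By (2), $\|K_j-L_j\|\le64d^5g$. So the block columns $(K_j)_j$ and $(L_j)_j$ differ in norm by at most $\kappa=64d^6g$.

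By the Kadison–Schwarz inequality, the matrices
$$D_1=I-\sum_jL_j^*L_j,\qquad D_2=I-\sum_jL_jL_j^*$$
are positive semidefinite. They lie in $\mathcal M$, and $\|D_1\|\le2\kappa$.

On each summand $\mathbb M_n$ of $\mathcal M$, the components of $D_1$ and $D_2$ have the same trace $\tau$. If $\tau>0$, add the Kraus operators $\tau^{-1/2}D_2^{1/2}e_{ab}D_1^{1/2}$, where $e_{ab}$ runs over the matrix units of that summand. The added operators contribute exactly $D_1$ and $D_2$ to the two sums. Together with the $L_j$ they define a unital channel $\tilde\Phi$, and
$$\|\Phi-\tilde\Phi\|_\diamond\le2\kappa+\|D_1\|\le4\kappa=16d^{13/4}\epsilon^{1/4}.$$

All Kraus operators of $\tilde\Phi$ lie in $\mathcal M$, so $\tilde\Phi$ fixes every element of $\mathcal N$. Since $\Phi$ is unital and trace preserving,
$$\|[\rho,B]\|_2^2=\sum_j\|[\rho,K_j]\|_2^2=2\operatorname{tr}\rho\big(\rho-\Phi(\rho)\big)\le2\epsilon .$$
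So the fixed state $E_{\mathcal N}\rho$ satisfies $\|\rho-E_{\mathcal N}\rho\|_1\le\sqrt{2d\epsilon}/g\le\delta$. $\blacksquare$

## 5 Conclusion

For families that commute up to $\epsilon\le1/d$, the worst-case distance to commuting algebras is $\sqrt\epsilon$ times a polynomial factor in $d$. We have not determined the power of $d$. It lies between $1/2$ and $13/4$ for two families, and between $1/2$ and $7$ in general.

Two other questions remain. Our rounding algorithm is polynomial only for fixed $d$, and a discretization of the flow might remove this restriction. It would also be interesting to know whether, in the normalized Hilbert–Schmidt norm, a power of $\log d$ can replace the power of $d$.

## 6 Appendix

**Claim 12.** *A strictly increasing chain of algebras in $\mathbb M_d$ has at most $2d-1$ members, of which at most $2d-2$ differ from $\mathbb M_d$.*

*Proof.* For $\mathcal N\cong\bigoplus_j\mathbb M_{n_j}$, put $w(\mathcal N)=\sum_j(2n_j-1)$. Then $w\ge1$ and $w(\mathbb M_d)=2d-1$. It suffices to show that $w$ increases strictly under proper inclusion.

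Let $\mathcal N\subseteq\mathcal P\cong\bigoplus_i\mathbb M_{p_i}$, and let $a_{ij}$ be the multiplicity of $\mathbb M_{n_j}$ in $\mathbb M_{p_i}$. Then $p_i=\sum_ja_{ij}n_j$, and every row and column of $(a_{ij})$ has sum at least $1$. Hence
$$w(\mathcal P)=\sum_j\Big(\sum_ia_{ij}\Big)(2n_j-1)+\sum_i\Big(\sum_ja_{ij}-1\Big)\ge w(\mathcal N).$$
Equality forces $(a_{ij})$ to be a permutation matrix, and then $\mathcal N=\mathcal P$. $\blacksquare$

**Claim 13.** *Let $g^2=16d\eta$, and let $\eta_i\ge0$ with $\eta_0\le\eta$. Suppose that $\eta_i\le\eta_{i-1}$, except at up to $2d$ indices where $\eta_i\le\eta_{i-1}+2(\eta_{i-1}/g)^2$. Then $\eta_i\le2\eta$ for all $i$.*

*Proof.* While the sequence is at most $2\eta$, an exceptional index adds at most $8\eta^2/g^2=\eta/(2d)$. By induction, the sequence is at most $\eta+r\eta/(2d)\le2\eta$ after $r\le2d$ exceptional indices. $\blacksquare$

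*Proof of Proposition 2.* We use the winding number argument of Exel and Loring (1989). Let $U,V$ be the clock and shift unitaries, so that $UV=\zeta VU$ with $\zeta=e^{2\pi i/d}$. The families $\{\operatorname{Re}U,\operatorname{Im}U\}$ and $\{\operatorname{Re}V,\operatorname{Im}V\}$ commute up to $|1-\zeta|\le2\pi/d$.

Suppose they lie within $1/20$ of commuting algebras. Then there are commuting matrices $U_1,V_1$ within $1/10$ of $U,V$. Put $U_r=(1-r)U+rU_1$ and $V_r=(1-r)V+rV_1$. For each $r\in[0,1]$, consider the closed curve
$$s\mapsto\det\big((1-s)V_rU_r+sU_rV_r\big),\qquad0\le s\le1 .$$
The matrix here is within $0.21$ of $(1-s+s\zeta)VU$, and $|1-s+s\zeta|\ge\cos(\pi/d)\ge1/2$. So the curve avoids zero, and its winding number does not depend on $r$. At $r=0$ it winds once, and at $r=1$ it is constant. This is a contradiction.

Now multiply all four matrices by $\sqrt{d\epsilon/2\pi}\le1$. The commutators become at most $\epsilon$, and the distance is at least $\frac1{20}\sqrt{d\epsilon/2\pi}>\sqrt{d\epsilon}/51$. $\blacksquare$
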